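\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

{\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}}
\newtheorem{lm}[df]{Lemma}
\newtheorem{theo}[df]{Theorem}

\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CFext}{\mathrm{CF_{ext}}}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\DfREG}{\mathrm{D_fREG}}
\newcommand{\DfRT}{\mathrm{D_fRT}}
\newcommand{\Pd}{\mathrm{P}}
\newcommand{\la}{\lambda\text{-}}
\newcommand{\ta}{\tau\text{-}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\skp}{\mathrm{skip}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\stay}{\mathrm{stay}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\ttop}{\mathrm{top}}
\newcommand{\bottom}{\mathrm{bottom}}
\newcommand{\true}{\mathrm{true}}
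\newcommand{\false}{\mathrm{false}}
\newcommand{\nnull}{\mathrm{null}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\yield}{\mathrm{yield}}
\newcommand{\mk}{\mathrm{mark}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ifr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\QEDB}{\hfill\ensuremath{\square}}

\begin{document}

\begin{center}
{\LARGE Pushdowns and Paths:\\[2mm] Simpler Proofs for Grammars with Storage}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\noindent\textbf{Abstract.}
Engelfriet characterized the context-free $S$ grammars in two ways: by pushdown
$S$ automata, and by the delta operations applied to the languages of
deterministic one-way $S$ automata. Both theorems are given short and complete
proofs. The pushdown theorem is proved without any normal form. The delta
theorem is derived from one observation: for a deterministic automaton, the
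operation that assembles trees from paths can be applied to the right-hand sides
of the rules instead of to the language. This observation needs no assumption on
$S$, and so it also gives a delta theorem for arbitrary storage types.


\section*{Introduction}

A run of a recursive program is a tree of procedure calls, and a program without
recursion can deal with such a tree in two ways. It can walk around the whole
tree, keeping the unfinished calls on a pushdown. Or it can follow a single
branch, being told at every call which rule is used and which son comes next.
Then it needs no pushdown, but the tree has to be put together afterwards from
its branches.

Engelfriet \cite{Eng1} turned both ideas into theorems on context-free $S$
grammars, whose nonterminals are procedures with one parameter of a storage
type~$S$. We prove these two main results of \cite{Eng1} again, with all their
parts and under the same hypotheses.

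(1) \emph{The pushdown theorem} (the first theorem of Section~5 of \cite{Eng1})
says that the extended context-free $S$ transducers define the same translations
as the one-way transducers with a pushdown of $S$-configurations, a storage that
goes back to \cite{Gre}. The proof in \cite{Eng1} rests on four preparatory
transformations. The grammar is put into a Chomsky-like normal form. The
automaton is made to halt on its bottom cell, is freed of the bottom predicate,
and has its tests normalized (with references to \cite{EngVog} for the last two).
We need none of the four. In one direction the return address of a call is put
into the cell of the \emph{called} procedure, so that every rule can be executed
as it stands. In the other direction we apply the classical triple construction
to the automaton as it is given. Return addresses and triples are of course old
ideas; the gain is that nothing else is left in the proof.

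(2) \emph{The delta theorem} (the first theorem of Section~8 of \cite{Eng1},
published in \cite{Eng2}) concerns the operation ``tree'', which maps a language
$K$ to the set of trees that have all their paths in $K$. For suitable $S$, the
context-free $S$ languages are the yields of the sets $\tree(K)$ with $K$
accepted by a deterministic one-way $S$ automaton. The proof in \cite{Eng1} uses
two lemmas that compare modes of acceptance, a characterization of prefix-free
languages, a product with a finite automaton, and two translations between string
and tree automata. These translations have four and five clauses, and each needs
its own correctness argument.

Our proof treats the nonterminals in a right-hand side as leaves. Then ``tree''
can be applied to right-hand sides, and we show by one induction that
\begin{quote}
\emph{for a deterministic automaton, applying ``tree'' to the right-hand sides
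has the same effect as applying it to the language.}
\end{quote}
This single lemma serves both directions, and each of the two translations
becomes a single clause. What remains is to match the acceptance conventions of
\cite{Eng1}. Only this last step uses the hypotheses on $S$. Without it we obtain
a delta theorem for the translations of an \emph{arbitrary} storage type, which
gives one answer to the last question of \cite{Eng1}.

\subsection*{How to read this paper}

All definitions are repeated, and no result on grammars with storage is assumed.
The proofs of (1) and (2) are independent of each other. The sources of the ideas
that we use are given in the remarks after the proofs.

\subsection*{Organization of the paper}

Section~\ref{s1} defines grammars with storage. Section~\ref{s2} proves the
pushdown theorem. Section~\ref{s3} contains the lemma displayed above and the
delta theorem for arbitrary storage types. In Section~\ref{s4} we deduce the
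delta theorem in its original form.

\subsection*{Notation}

The empty string is $\lambda$. For a ranked alphabet $\Delta$, the set of symbols
of rank $k$ is $\Delta_k$. Trees are strings in prefix notation,
$\sigma t_1\cdots t_k$. The set of trees over $\Delta$ is $T_\Delta$, and in
$T_\Delta[Y]$ the elements of $Y$ are allowed as additional leaves. The symbol
$\eps$ of rank $0$ is reserved to stand for $\lambda$ in trees. Thus $\yield(t)$
is obtained from the string $t$ by erasing $\eps$ and all symbols of positive
rank. Mappings on trees are extended to languages, and to classes of languages,
element by element.


\section{Grammars with storage}\label{s1}

The notions of this section are those of \cite{Eng1}, in a lighter notation.

\begin{df}
A \emph{storage type} $S$ consists of a set $C$ of configurations, a set $I$ of
input elements, and sets $P$, $F$, $E$ of predicate, instruction, and encoding
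symbols. These denote total functions $C\to\{\true,\false\}$, partial functions
$C\to C$, and partial functions $I\to C$, respectively. A \emph{test} is a
boolean expression over $P$. We say that $S$ \emph{has an identity} if some
instruction, which we then call $\skp$, denotes the identity on $C$. \QEDB
\end{df}

We use the same letter for a symbol and its meaning, and we write $\bot$ for an
undefined value. The notation $A(f)$ stands for the pair $(A,f)$, and $N(F)$ for
$N\times F$.

\begin{df}
A \emph{$\CF(S)$ transducer} $G=(N,e,\Delta,\Ain,R)$ has disjoint alphabets $N$
of nonterminals (or states) and $\Delta$ of terminals, an encoding $e\in E$, an
initial nonterminal $\Ain$, and a finite set $R$ of rules $A\ifr{b}\xi$, where
$A\in N$, $b$ is a test, and $\xi\in(N(F)\cup\Delta)^*$. The test true is not
written.

A \emph{call} is a pair $A(c)$ with $A\in N$ and $c\in C\cup\{\bot\}$. For
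$c\in C$, let $\xi[c]$ be $\xi$ with every $B(f)$ replaced by the call $B(f(c))$.
Put
\[
G(A(c))=\{\xi[c]\mid A\ifr{b}\xi \text{ is in } R,\ b(c)=\true\},
\qquad G(A(\bot))=\emptyset .
\]
A derivation step $\Rightarrow$ replaces an occurrence of a call $x$ by an
element of $G(x)$. The set of terminal strings derivable from $x$ is $L_G(x)$.
For $u\in I$, let $T(G,u)=L_G(\Ain(e(u)))$. The \emph{translation} of $G$ is
$T(G)=\{(u,w)\mid w\in T(G,u)\}$, and its \emph{language} $L(G)$ is the range of
$T(G)$. \QEDB
\end{df}

In \cite{Eng1} a rule is written $A\to\text{if }b\text{ then }\xi$, and it cannot
be applied when one of its instructions is undefined. Here it can, but it then
leaves a call $B(\bot)$ that never disappears. So the derivations of terminal
strings are the same.

\begin{df}
A $\CF(S)$ transducer is a \emph{$\REG(S)$ transducer} if its right-hand sides
are in $\Delta^*N(F)\cup\Delta^*$. It is an \emph{$\RT(S)$ transducer} if
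$\Delta$ is ranked and its right-hand sides are in $T_\Delta[N(F)]$. A transducer
of either kind is in \emph{normal form} if terminals occur only in the first
position of its right-hand sides.

Two different rules \emph{compete} if they have the same left-hand side and some
$c\in C$ satisfies both tests. A transducer is \emph{deterministic} if no rules
compete. It is \emph{r-deterministic} if the right-hand sides of competing rules
always begin with two different terminals. \QEDB
\end{df}

For transducers in normal form, r-determinism is the condition on rules that
defines ``r-acceptor determinism'' in \cite{Eng1}. For a type $X$ of transducers,
$\ta X$ is the class of their translations and $\la X$ the class of their
languages.

\begin{ex}\label{ex1}
Let $C=I$ be the set of integers, with the identity as encoding. Let $\nnull$
test for zero, and let $\dec$ subtract one. The transducer of \cite{Eng1} with
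the rules
\[
A\ifr{\nnull}a \qquad\text{and}\qquad A\ifr{\text{not }\nnull}A(\dec)A(\dec)
\]
translates every $n\ge0$ into $a^{2^n}$. \QEDB
\end{ex}


\section{Pushdown $S$ automata}\label{s2}

\begin{df}
Let $\Gamma$ be a fixed infinite set of pushdown symbols. The configurations of
the storage type $\Pd(S)$ are the nonempty strings of \emph{cells} from
$\Gamma\times C$, with the top on the left. On $s=(\gamma,c)s'$, the predicate
$\ttop{=}\gamma'$ holds iff $\gamma=\gamma'$, the predicate $\bottom$ holds iff
$s'=\lambda$, and $\test(p)$ has the value $p(c)$, for $p\in P$. The instructions
\[
\push(\gamma',f),\qquad \pop,\qquad \stay(\gamma'),\qquad \stay
\]
(with $f\in F$) turn $s$ into $(\gamma',f(c))s$, $s'$, $(\gamma',c)s'$, and $s$,
respectively. The first is undefined if $f(c)$ is, and the second if
$s'=\lambda$. The input set is $I$. The encoding $(\gamma,e)\in\Gamma\times E$
maps $u$ to the single cell $(\gamma,e(u))$, if $e(u)$ is defined. \QEDB
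\end{df}

For a test $b$ of $S$, $\test(b)$ is $b$ with every $p$ replaced by $\test(p)$.

\begin{df}
An \emph{extended} $\CF(S)$ transducer, or $\CFext(S)$ transducer, may also use a
new instruction $\id\notin F$ that denotes the identity on $C$. However, a symbol
$A(\id)$ may only be the last symbol of a right-hand side. \QEDB
\end{df}

\begin{theo}[pushdown theorem]\label{pd}
The following holds for every storage type $S$.
\begin{itemize}
\item[\rm(1)] $\ta\CFext(S)=\ta\REG(\Pd(S))$.
\item[\rm(2)] $\ta\CF(S)=\ta\REG(\Pd(S))$, provided $S$ has an identity.
\item[\rm(3)] In both equations, the inclusion from left to right remains true
when all transducers are required to be deterministic.
\end{itemize}
\end{theo}

\begin{proof}
Every $\CF(S)$ transducer is an extended one, and if $S$ has an identity, $\id$
can be replaced by $\skp$. So it suffices to prove (1), preserving determinism
from left to right. Both constructions keep the encoding $e$ of $S$, and an input
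with $e(u)=\bot$ has no output on either side.

\medskip\noindent\emph{From grammar to automaton.}
Let $G=(N,e,\Delta,\Ain,R)$ be a $\CFext(S)$ transducer. Let $U$ consist of
$\lambda$, all suffixes of right-hand sides, and all $A(\id)$ with $A\in N$. The
$\REG(\Pd(S))$ transducer $M$ has a state $\ang{\xi}$ for every $\xi\in U$. Its
pushdown symbols are the elements of $U$ and a symbol $\$$. Its initial state is
$\ang{\Ain(\id)}$, its encoding is $(\$,e)$, and its rules are
\[
\begin{array}{lrcll}
\text{(write)} & \ang{a\xi} & \longrightarrow & a\,\ang{\xi}(\stay)
   & \text{for } a\in\Delta,\\
\text{(enter)} & \ang{B(f)\xi} & \longrightarrow & \ang{B(\id)}(\push(\xi,f))
   & \text{for } f\in F,\\
\text{(expand)} & \ang{A(\id)} & \ifr{\test(b)} & \ang{\xi}(\stay)
   & \text{for } A\ifr{b}\xi \text{ in } R,\\
\text{(return)} & \ang{\lambda} & \ifr{\ttop=\xi} & \ang{\xi}(\pop)
   & \text{for } \xi\in U,\\
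\text{(stop)} & \ang{\lambda} & \ifr{\ttop=\$} & \lambda .
\end{array}
\]
Since $A(\id)$ is never followed by another symbol, every state has exactly one
of the four shapes on the left. Two rules of $M$ compete only if they are
(expand) rules for competing rules of $G$. Hence $M$ is deterministic if $G$ is.

With each sentential form of $M$ we associate one of $G$, as follows ($n\ge0$):
\begin{gather*}
w\,\ang{\xi_0}\bigl((\xi_1,c_0)(\xi_2,c_1)\cdots(\xi_n,c_{n-1})(\$,c_n)\bigr)\\
\text{represents}\qquad w\;\xi_0[c_0]\,\xi_1[c_1]\cdots\xi_n[c_n].
\end{gather*}
Initially $\Ain(e(u))$ is represented. The moves (write), (enter), and (return)
do not change the represented form, (expand) performs a left-most derivation step
on it, and (stop) applies only when it is the terminal string $w$. Thus
$T(M)\subseteq T(G)$.

Conversely, suppose that the represented form has a left-most derivation of a
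terminal string $v$. In particular it contains no call $B(\bot)$. Let $M$ write
and return as long as it can. This comes to an end, because (return) shortens the
pushdown, while (write) keeps the pushdown and shortens the state. If the state
is now $\ang{\lambda}$, then the top symbol is $\$$, and $M$ stops with
output~$v$. Otherwise the first symbol of the state represents the left-most call
$B(c)$. After at most one (enter), $M$ is in state $\ang{B(\id)}$ with $c$ in its
top cell, and (expand) can perform the first step of the derivation. By induction
on the length of that derivation, $M$ can stop with output $v$. Thus
$T(G)\subseteq T(M)$.

\medskip\noindent\emph{From automaton to grammar.}
Let $M=(N,(\gamma_0,e),\Delta,\Ain,R)$ be a $\REG(\Pd(S))$ transducer. Below,
$\gamma$ ranges over $\gamma_0$ and the pushdown symbols that occur in $R$,
$\beta$ over the two truth values, $D$ over $N$, and $Z$ over $N\cup\{\omega\}$,
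where $\omega$ is new. For a test $b$ of $\Pd(S)$, obtain the test
$b_{\gamma,\beta}$ of $S$ by replacing $\ttop{=}\gamma'$ by the truth value of
$\gamma=\gamma'$, $\bottom$ by $\beta$, and $\test(p)$ by $p$.

The $\CFext(S)$ transducer $G$ has the nonterminals $\ang{A,\gamma,\beta,Z}$ with
$A\in N$, the initial nonterminal $\ang{\Ain,\gamma_0,\true,\omega}$, and the
encoding $e$. A rule $A\ifr{b}\xi$ of $M$ gives the following rules of $G$, for
all values of the variables that occur. Each carries the test $b_{\gamma,\beta}$,
with $\beta=\false$ in line~2. In line~3, $\stay$ is read as $\stay(\gamma)$.
\[
\begin{array}{lll}
 & \xi & \text{rule of } G\\[1mm]
1. & w & \ang{A,\gamma,\beta,\omega}\to w\\
2. & wB(\pop) & \ang{A,\gamma,\false,B}\to w\\
3. & wB(\stay(\gamma')) &
   \ang{A,\gamma,\beta,Z}\to w\ang{B,\gamma',\beta,Z}(\id)\\
4. & wB(\push(\gamma',f)) &
   \ang{A,\gamma,\beta,\omega}\to w\ang{B,\gamma',\false,\omega}(f)\\
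5. & wB(\push(\gamma',f)) &
   \ang{A,\gamma,\beta,Z}\to
   w\ang{B,\gamma',\false,D}(f)\,\ang{D,\gamma,\beta,Z}(\id)
\end{array}
\]
A \emph{visit} from $A(s)$ is a derivation of $M$ that starts in $A(s)$ and ends
as soon as one of two things happens. Either the cell at the top position of $s$
is popped; then the \emph{result} of the visit is the state entered. Or $M$
halts, by a rule as in line~1; then the result is $\omega$.

Let $s$ have top cell $(\gamma,c)$, and let $\beta=\bottom(s)$. We claim that,
for $v\in\Delta^*$,
\begin{quote}
$\ang{A,\gamma,\beta,Z}(c)$ derives $v$ in $n$ steps iff there is a visit from
$A(s)$ with $n$ steps, output $v$, and result $Z$.
\end{quote}
For $n=0$ both sides are false. For $n>0$, note that
$b(s)=b_{\gamma,\beta}(c)$, and classify the visits by their first step. If that
step halts or pops, it is the whole visit (lines 1 and~2). If it stays, it is
followed by a visit from the new call (line~3). If it pushes, then $f(c)$ must be
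defined, and a visit from $B((\gamma',f(c))s)$ follows. If this inner visit has
result $\omega$, nothing comes after it (line~4). If it has result $D$, then the
pushdown is $s$ again, because no instruction alters a cell below the top, and a
visit from $D(s)$ follows (line~5). Conversely, every sequence of one of these
five kinds is a visit from $A(s)$. The visits that follow the first step have
$n-1$ steps altogether. By induction they correspond to the derivations from the
calls on the right-hand side of the line in question. This proves the claim.

For $s=(\gamma_0,e(u))$, the visits from $\Ain(s)$ with result $\omega$ are
exactly the derivations of terminal strings by $M$ on input $u$. Hence
$T(G)=T(M)$.
\end{proof}

Remarks: (1) The first construction is the run-time stack with return addresses
\cite{Dij}. The second is the triple construction (see \cite{HopUll}), with the
symbol $\omega$ of \cite{Eng1} and one extra bit. Already for ordinary pushdown
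automata the size of the triple construction is optimal \cite{GolPriWot}.

(2) The first construction uses neither $\bottom$ nor $\stay(\gamma)$. So the
fact that these can be eliminated, which in \cite{Eng1} is quoted from
\cite{EngVog}, is now a consequence of the proof.


\section{Trees from paths}\label{s3}

Throughout this section $S$ is an arbitrary storage type.

\begin{df}
Let $\Delta$ be a ranked alphabet. Its set $\Pi$ of \emph{directions} consists of
new letters $\sigma_i$, for $\sigma\in\Delta_k$ and $1\le i\le k$. The set
$\pi(t)$ of \emph{paths} of a tree $t$ is defined by $\pi(z)=\{z\}$ for a leaf
$z$, and
\[
\pi(\sigma t_1\cdots t_k)=\sigma_1\pi(t_1)\cup\cdots\cup\sigma_k\pi(t_k)
\qquad (k\ge1).
\]
For a language $K$, let
\[
\tree_\Delta(K)=\{t\in T_\Delta\mid\pi(t)\subseteq K\}
\quad\text{and}\quad
\delta_\Delta(K)=\yield(\tree_\Delta(K)).
\]
The mappings $\delta_\Delta$ are the \emph{delta operations}. \QEDB
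\end{df}

Note that $\pi(t)$ is finite and nonempty. We also use $\pi$ for trees that have
calls, or elements of $N(F)$, among their leaves. If the strings of $K$ contain
calls, then calls are allowed as leaves in $\tree_\Delta(K)$.

\begin{df}
A tree is \emph{flat} if it is a leaf, or a root whose sons are all leaves. An
$\RT(S)$ transducer is \emph{flat} if its right-hand sides are. A \emph{path
transducer} over $\Delta$ is a $\REG(S)$ transducer with terminal alphabet
$\Pi\cup\Delta_0$ whose right-hand sides are paths of flat trees. Thus they have
the form $z$ or $\sigma_i z$, with $z\in\Delta_0\cup N(F)$. \QEDB
\end{df}

\begin{ex}\label{ex2}
Put a root $\rho$ of rank $1$ on the first right-hand side of Example~\ref{ex1},
and a root $\sigma$ of rank $2$ on the second. This gives the flat trees $\rho a$
and $\sigma A(\dec)A(\dec)$. Taking their paths, we get the path transducer $M$
with the rules
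\[
A\ifr{\nnull}\rho_1a \qquad\text{and}\qquad
A\ifr{\text{not }\nnull}\sigma_iA(\dec)\quad(i=1,2).
\]
For $n\ge0$ we have $T(M,n)=\{\sigma_1,\sigma_2\}^n\rho_1a$. Only one tree can be
assembled from these paths, and its yield is $a^{2^n}$. \QEDB
\end{ex}

The next lemma is the only step towards the delta theorem that needs a proof by
induction. It uses the following immediate property of an r-deterministic
transducer $G$:
\begin{equation}
\text{two different elements of $G(x)$ begin with two different terminals.}
\tag{D}
\end{equation}

\begin{lm}\label{comm}
Let $M$ be an r-deterministic path transducer and $H$ a flat $\RT(S)$ transducer,
both over $\Delta$ and with the same nonterminals. If
\[
H(x)=\tree_\Delta(M(x)) \quad\text{for all calls $x$,}
\]
then
\[
L_H(x)=\tree_\Delta(L_M(x)) \quad\text{for all calls $x$.}
\]
\end{lm}

\begin{proof}
For $G\in\{H,M\}$, let $L^n_G(x)$ be the set of terminal strings derived from $x$
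with at most $n$ nested rule applications. Thus $L^0_G(x)=\emptyset$, and
$L^{n+1}_G(x)$ is the union of all $L^n_G(\xi)$ with $\xi\in G(x)$. Here
$L^n_G(a)=\{a\}$ for a terminal $a$, and $L^n_G$ is extended to strings by
concatenation. These sets increase with $n$, and their union is $L_G(x)$. Since a
tree has finitely many paths, it suffices to prove
\[
L^n_H(z)=\tree_\Delta(L^n_M(z))
\]
for all $n$ and all leaves $z$, that is, for calls and for symbols of $\Delta_0$.
This is clear if $z\in\Delta_0$ or $n=0$. Assume it for $n$, and consider a call
$x$.

If some call $y$ is an element of $M(x)$, then $M(x)=\{y\}$ by (D). Hence
$H(x)=\{y\}$, and the equation for $n+1$ and $x$ is the one for $n$ and $y$.

Otherwise no call is an element of $M(x)$ or $H(x)$. A symbol $a\in\Delta_0$ then
belongs to either side of the equation for $n+1$ and $x$ iff $a\in M(x)$. For a
tree $t=\sigma t_1\cdots t_k$ in $T_\Delta$ with $k\ge1$,
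\begin{align*}
&\pi(t)\subseteq L^{n+1}_M(x)\\
&\quad\text{iff for every $i$ there is $\sigma_iz_i\in M(x)$ with
   $\pi(t_i)\subseteq L^n_M(z_i)$}\\
&\quad\text{iff there is $\sigma z_1\cdots z_k\in H(x)$ with
   $t_i\in L^n_H(z_i)$ for every $i$}\\
&\quad\text{iff } t\in L^{n+1}_H(x).
\end{align*}
The first equivalence holds because $\pi(t_i)$ is nonempty and, by (D), at most
one element of $M(x)$ begins with $\sigma_i$. The second follows from the
hypothesis of the lemma and the induction hypothesis.
\end{proof}

Given either one of the two transducers, we can write down the other.

\begin{lm}\label{both}
For every r-deterministic flat $\RT(S)$ transducer $H$ over $\Delta$ there is an
r-deterministic path transducer $M$ over $\Delta$, and for every such $M$ there
is such an $H$, with
\[
T(H,u)=\tree_\Delta(T(M,u))\quad\text{for all } u\in I .
\]
In both directions normal form is preserved.
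\end{lm}

\begin{proof}
We keep the nonterminals, the initial nonterminal, and the encoding. By
Lemma~\ref{comm} we only have to ensure r-determinism and
$H(x)=\tree_\Delta(M(x))$. The trees of $\tree_\Delta(M(x))$ are always flat,
because their paths have length at most two.

\emph{Splitting.} Given $H$, let $M$ have the rule $A\ifr{b}p$ whenever $H$ has a
rule $A\ifr{b}t$ with $p\in\pi(t)$.

Two competing rules of $M$ come either from different paths in the same rule, or
from competing rules, whose trees have different terminal roots. In both cases
they begin with different terminals. Clearly $H(x)\subseteq\tree_\Delta(M(x))$,
and a leaf that is in $M(x)$ is in $H(x)$. If $\sigma_1z_1,\dots,\sigma_kz_k$ are
in $M(x)$, then they are paths of trees of $H(x)$ with root $\sigma$. By (D)
there is only one such tree, which must be $\sigma z_1\cdots z_k$.

\emph{Merging.} Given $M$, let $H$ have the rule
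$A\ifr{b_1\text{ and }\cdots\text{ and }b_k}t$ whenever $t$ is a flat tree with
paths $p_1,\dots,p_k$ (from left to right) and $M$ has rules
$A\ifr{b_i}p_i$ for $1\le i\le k$.

Now $H(x)=\tree_\Delta(M(x))$ holds by construction. Consider two rules of $H$
for $A$ whose tests are true on a common configuration. Among the rules of $M$
from which they are built, any two different ones compete, and hence begin with
different terminals. So if the two trees have the same root, or if one of them is
in $N(F)$, then both rules are built from the same rules of $M$, and they are
equal. Thus $H$ is r-deterministic.

Neither construction puts a terminal behind the first position of a right-hand
side unless the given transducer has one there. So normal form is preserved.
\end{proof}

\begin{theo}\label{general}
Let $S$ be any storage type, and let $W_u$ be a language for every $u\in I$. The
following statements are equivalent.
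\begin{itemize}
\item[\rm(a)] There is a $\CF(S)$ transducer $G$ with $W_u=T(G,u)$ for all $u$.
\item[\rm(b)] There is an r-deterministic path transducer $M$, over some
$\Delta$, with $W_u=\delta_\Delta(T(M,u))$ for all $u$.
\item[\rm(c)] There is an $\RT(S)$ transducer $H$ with $W_u=\yield(T(H,u))$ for
all $u$.
\end{itemize}
\end{theo}

\begin{proof}
(a) implies (b). Give rank $0$ to the terminals of $G$, and write $\eps$ for an
empty right-hand side. Replace every rule $A\ifr{b}\xi$ by $A\ifr{b}\rho\,\xi$,
where $\rho$ is a new symbol of rank $|\xi|$, different for each rule. The
resulting $\RT(S)$ transducer $H$ is flat and r-deterministic, and
$\yield(T(H,u))=T(G,u)$. Apply Lemma~\ref{both}.

(b) implies (c), by Lemma~\ref{both}.

(c) implies (a). If certain terminals are erased from all right-hand sides, then
they are erased from all derived strings. Do this with $\eps$ and the symbols of
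positive rank.
\end{proof}

Remarks: (1) In (b) the delta operation is applied to each input separately. In
Example~\ref{ex2}, the union of all $T(M,n)$ is the regular language
$\{\sigma_1,\sigma_2\}^*\rho_1a$, which $\delta_\Delta$ maps to $a^+$. This
explains why the theorem on languages, in the next section, asks for a single
input element.

(2) The link between deterministic top-down tree automata and paths is classical;
see \cite{Cou,Vir} and Section~2.11 of \cite{GecSte}. In \cite{Eng1} it is traced
back to Magidor and Moran. Splitting a rule, and merging rules by conjoining
their tests, are the first clauses of the two translations in \cite{Eng1}. The
labeling by rules in Theorem~\ref{general} is also used there, and is the
standard passage to derivation trees (cf.\ \cite{Tha}). Our contribution is to
let these clauses act on all leaves alike, so that Lemma~\ref{comm} proves both
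of them correct. The method of that lemma, moving an operation through the
approximations of a least fixed point, is familiar from \cite{MezWri}.


\section{Deterministic r-acceptors}\label{s4}

We now assume that $S$ is \emph{r-acceptor deterministic}: it has an identity,
and $I$ is a singleton $\{u_0\}$. Then $L(G)=T(G,u_0)$ for every transducer $G$.
We write $x_0$ for the initial call $\Ain(e(u_0))$. The delta theorem of
\cite{Eng1} is stated with the following two modes of acceptance.

\begin{df}
Let $M$ be an r-deterministic $\REG(S)$ transducer in normal form, with a set
$N_{\mathrm f}$ of final states. It \emph{accepts} the language
\[
L(M,N_{\mathrm f})=\{w\mid x_0\Rightarrow^* wA(c)
\text{ for some } A\in N_{\mathrm f},\ c\in C\}.
\]
The class of these languages is $\la\DfREG(S)$.

The ranked alphabet $\Delta\#$ is obtained from $\Delta$ by giving rank $1$ to
the symbols of $\Delta_0$ and adding a new symbol $\#$ of rank $0$. For
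$t\in T_\Delta$, the tree $\mk(t)$ is obtained by replacing every leaf $a$ by
$a\#$. A tree language $L\subseteq T_\Delta$ is in $\la\DfRT(S)$ if
$\mk(L)=L(H)$ for some r-deterministic $\RT(S)$ transducer $H$ over $\Delta\#$ in
normal form. \QEDB
\end{df}

For a class $\mathcal K$ of languages, $\tree(\mathcal K)$ is the class of all
$\tree_\Delta(K)$ with $K\in\mathcal K$ and $\Delta$ a ranked alphabet, and
$\delta(\mathcal K)=\yield(\tree(\mathcal K))$.

\begin{theo}[delta theorem]\label{delta}
The following holds for every r-acceptor deterministic storage type $S$.
\begin{itemize}
\item[\rm(1)] $\la\CF(S)=\yield(\la\DfRT(S))=\yield(\la\RT(S))$.
\item[\rm(2)] $\la\DfRT(S)=\tree(\la\DfREG(S))$.
\item[\rm(3)] $\la\CF(S)=\delta(\la\DfREG(S))$.
\end{itemize}
\end{theo}

\begin{proof}
(2) In view of Lemma~\ref{both}, we only have to trade final states for the
marker $\#$, and back. Fix $\Delta$, with set of directions $\Pi$. In $\Delta\#$
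a symbol $a\in\Delta_0$ has one direction, which we denote by $a$ itself. Then
\[
\pi(t)\subseteq\Pi^*\Delta_0 \quad\text{and}\quad \pi(\mk(t))=\pi(t)\#
\qquad\text{for } t\in T_\Delta .
\]
Conversely, a tree over $\Delta\#$ whose paths are all in $\Pi^*\Delta_0\#$ has
the form $\mk(t)$, because its nodes with a label in $\Delta_0$ are exactly the
fathers of its leaves.

For an r-deterministic $\REG(S)$ transducer $M$ in normal form, let $M^\circ$
have the same initial call, and two states $A$ and $\bar A$ for every state $A$
of $M$. The bar records that a letter of $\Delta_0$ has been read. Each rule
$A\ifr{b}\alpha B(f)$ of $M$ gives the rules
\[
\begin{array}{ll}
A\ifr{b}\alpha B(f) & \text{if } \alpha\in\Pi\cup\{\lambda\},\\
A\ifr{b}\alpha\bar B(f) & \text{if } \alpha\in\Delta_0,\\
\bar A\ifr{b}\bar B(f) & \text{if } \alpha=\lambda,
\end{array}
\]
and $M^\circ$ has no other rules. It is r-deterministic and in normal form, and
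\begin{equation}
x_0\Rightarrow^*_{M^\circ}p\,\bar A(c)
\quad\text{iff}\quad
p\in\Pi^*\Delta_0 \text{ and } x_0\Rightarrow^*_M p\,A(c).
\tag{$*$}
\end{equation}

For the inclusion from right to left, consider a language $L(M,N_{\mathrm f})$,
and let $K=L(M,N_{\mathrm f})\cap\Pi^*\Delta_0$. In $M^\circ$, for every
$A\in N_{\mathrm f}$, replace all rules for $\bar A$ by the rule $\bar A\to\#$.
The result is an r-deterministic path transducer over $\Delta\#$ in normal form.
By $(*)$ its language is $K\#$: the barred states of $M^\circ$ read nothing, so a
derivation may be cut off at its first barred final state. Lemma~\ref{both} gives
an r-deterministic $H$ in normal form with
\[
L(H)=\tree_{\Delta\#}(K\#)=\mk(\tree_\Delta(K))
=\mk(\tree_\Delta(L(M,N_{\mathrm f}))).
\]

For the other inclusion, let $L\subseteq T_\Delta$ and $\mk(L)=L(H)$, where $H$
is r-deterministic and in normal form, and hence flat. Lemma~\ref{both} gives an
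r-deterministic path transducer $M$ in normal form with
$L(H)=\tree_{\Delta\#}(L(M))$. So $t\in L$ iff $\pi(t)\#\subseteq L(M)$. In other
words, $L=\tree_\Delta(K)$ for
\[
K=\{p\in\Pi^*\Delta_0\mid p\#\in L(M)\}.
\]
Add to $M^\circ$ a new state $Q$, and a rule $\bar A\ifr{b}Q(\skp)$ for every
rule $A\ifr{b}\#$ of $M$. The latter are the only rules of $M$ that produce $\#$
or end a derivation. By $(*)$, the resulting transducer therefore accepts $K$,
with $Q$ as its only final state. It is r-deterministic, because the rules for
$\bar A$ come from rules for $A$ with right-hand sides in $N(F)\cup\{\#\}$, and
no two of those compete.

\medskip
(1) and (3). Theorem~\ref{general} gives $\la\CF(S)=\yield(\la\RT(S))$. The other
equalities follow from
\[
\la\CF(S)\ \subseteq\ \delta(\la\DfREG(S))\ =\ \yield(\la\DfRT(S))
\ \subseteq\ \la\CF(S).
\]
The equality in the middle holds by (2). The last inclusion holds because
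$\yield(t)$ is obtained from $\mk(t)$ by erasing all symbols outside
$\Delta_0-\{\eps\}$, which can be done in the right-hand sides.

For the first inclusion, by Theorem~\ref{general}, it suffices to accept the
language of an r-deterministic path transducer by final state. Take new states
$Q$ and $Q_a$, for $a\in\Delta_0$. Replace every right-hand side $a$ by
$aQ(\skp)$, and every right-hand side $\sigma_ia$ by $\sigma_iQ_a(\skp)$. Add the
rules $Q_a\to aQ(\skp)$, and let $Q$ be the only final state. The result is in
normal form and accepts the given language. It is r-deterministic because the
first symbols of the old rules have not changed.
\end{proof}

Remarks: (1) The barred states are taken from \cite{Eng1}, where they occur in
one of the two translations. Used in both, they replace the detour through
acceptance by empty store and prefix-free languages.

(2) Theorems \ref{pd} and \ref{delta} together give
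$\la\REG(\Pd(S))=\delta(\la\DfREG(S))$. For iterated pushdowns this is the main
application in \cite{Eng1}. In particular, the delta operations turn the regular
languages into the context-free ones, and the deterministic context-free
languages into the indexed ones.

\medskip
Of the three questions that close \cite{Eng1}, Theorem~\ref{general} addresses
the third. The first two, on operations that lead from one nondeterministic
iterated pushdown class to the next and on the relation between $\delta$ and
YIELD, are not touched by our proofs.


\begin{thebibliography}{GolPriWot}

\bibitem[Cou]{Cou}
B.~Courcelle. A representation of trees by languages, I and II.
\emph{Theoretical Computer Science} 6 (1978), 255--279, and 7 (1978), 25--55.

\bibitem[Dij]{Dij}
E.~W.~Dijkstra. Recursive programming.
\emph{Numerische Mathematik} 2 (1960), 312--318.

\bibitem[Eng1]{Eng1}
J.~Engelfriet. Context-free grammars with storage. Technical Report 86-11,
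University of Leiden, 1986. Revised version: arXiv:1408.0683, 2014.

\bibitem[Eng2]{Eng2}
J.~Engelfriet. The delta operation: from strings to trees to strings. In
\emph{Formal and Natural Computing}, Lecture Notes in Computer Science 2300,
Springer, 2002, 39--56.

\bibitem[EngVog]{EngVog}
J.~Engelfriet, H.~Vogler. Pushdown machines for the macro tree transducer.
\emph{Theoretical Computer Science} 42 (1986), 251--368.

\bibitem[GecSte]{GecSte}
F.~G\'ecseg, M.~Steinby. \emph{Tree Automata}. Akad\'emiai Kiad\'o, Budapest,
1984. Reissued as arXiv:1509.06233.

\bibitem[GolPriWot]{GolPriWot}
J.~Goldstine, J.~K.~Price, D.~Wotschke. A pushdown automaton or a context-free
grammar---which is more economical?
\emph{Theoretical Computer Science} 18 (1982), 33--40.

\bibitem[Gre]{Gre}
S.~A.~Greibach. Full AFLs and nested iterated substitution.
\emph{Information and Control} 16 (1970), 7--35.

\bibitem[HopUll]{HopUll}
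J.~E.~Hopcroft, J.~D.~Ullman. \emph{Introduction to Automata Theory, Languages,
and Computation}. Addison-Wesley, 1979.

\bibitem[MezWri]{MezWri}
J.~Mezei, J.~B.~Wright. Algebraic automata and context-free sets.
\emph{Information and Control} 11 (1967), 3--29.

\bibitem[Tha]{Tha}
J.~W.~Thatcher. Characterizing derivation trees of context-free grammars through
a generalization of finite automata theory.
\emph{Journal of Computer and System Sciences} 1 (1967), 317--322.

\bibitem[Vir]{Vir}
J.~Vir\'agh. Deterministic ascending tree automata I.
\emph{Acta Cybernetica} 5 (1980), 33--42.

\end{thebibliography}

\end{document}
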